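\documentclass[prb,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Exact scrambling exponent of interacting integrable chains after a quantum quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench, the mutual information between two intervals of fixed length has a peak whose decay with their distance $d$ measures scrambling. For free fermions the peak decays as $d^{-2/3}$. For interacting integrable Hamiltonians only numerical estimates of the exponent have been available. Here we determine it for the XXZ chain at infinite anisotropy and for its hard-rod generalizations, quenched from periodic product states. We prove that the peak decays as $d^{-3/2}$ for every interval length. We also obtain its amplitude and its line shape, uniformly in time. The exponent is independent of the rod length and of the density, and it differs from those of the free chain. For non-integrable chains, a sum rule shows that the maximum over time cannot decay exponentially if the fluctuations of a conserved charge change during relaxation.
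\end{abstract}

\maketitle

\section{Introduction}

How much of the correlation created by a quench can be recovered from two small, distant regions? A natural measure is the mutual information
\begin{equation}
I_{A_1:A_2}=S_{A_1}+S_{A_2}-S_{A_1\cup A_2}
\end{equation}
of two intervals of length $\ell$ separated by $d$ sites. Entangled pairs of stable quasiparticles produce a peak when the two partners reach the two intervals~\cite{cc05,ac17}. The suppression of this peak is a signature of scrambling~\cite{abgh}. We write $I_{\max}(d)$ for the supremum of $I_{A_1:A_2}$ over time and over the position of the intervals.

Alba and Calabrese~\cite{ac19} proposed to classify scramblers by the decay of the peak at fixed $\ell$. They found that the quasiparticle picture gives $d^{-1/2}$ only in an intermediate regime, and that the asymptotic decay for free fermions is $d^{-2/3}$. Their simulations of the XXZ chain indicated larger, model-dependent exponents. They asked whether the exponent of an interacting integrable model can be computed, and whether it separates interacting models from free ones.

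Later work examined entanglement revivals~\cite{mac20} and the peak in Ising chains~\cite{kp24}. Exact results exist for disjoint intervals in the scaling limit of the XY chain~\cite{pb22}, for dual-unitary circuits~\cite{fb25,fr26}, and for entanglement growth in Rule 54~\cite{kb21}. The edge statistics of an XXZ gas expanding into the vacuum has also been found~\cite{krajnik}; that front runs through an empty chain and has width $t^{1/3}$. To our knowledge, the exponent at fixed $\ell$ has not been derived for any interacting Hamiltonian.

We answer both questions for a family of chains that includes the XXZ chain at infinite anisotropy. For that chain, quenched from $\left|\uparrow\downarrow\downarrow\uparrow\downarrow\downarrow\cdots\right\rangle$, our result reads
\begin{equation}
\label{head}
I_{A_1:A_2}=\frac{c_\ell}{4(3\pi d)^{3/2}}\Big[\Phi\big(\sqrt{3\pi/d}\,(3t-d)\big)^2+o(1)\Big],
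\qquad
\Phi(\xi)=\int_0^\infty\frac{du}{\sqrt{2\pi u}}\,e^{-(u-\xi)^2/2},
\end{equation}
uniformly in $t\ge0$. Here $c_1=1$, $c_2=49$, and every $c_\ell$ is a finite sum given below. In terms of a parabolic cylinder function, $\Phi(\xi)=2^{-1/2}e^{-\xi^2/4}D_{-1/2}(-\xi)$. It vanishes as $\xi\to\pm\infty$.

\section{Scrambling and colliding quasiparticles}

We first explain the exponent heuristically. This section is not used in the proofs.

Near a quadratic maximum of the velocity, the density of pairs with separation $d$ is proportional to $[t(2v_{\max}t-d)]^{-1/2}$. Suppose that this singularity is rounded over a width $\delta x$. The correlation between local densities then peaks at $(t\,\delta x)^{-1/2}$. The mutual information is quadratic in a weak correlation, so
\begin{equation}
\label{heur}
I_{\max}\sim (d\,\delta x)^{-1}.
\end{equation}
In a free chain $\delta x\sim d^{1/3}$, which gives $d^{-4/3}$. If the fermion propagator between the intervals is also observable, it dominates and gives $d^{-2/3}$.

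In an interacting chain each collision displaces a quasiparticle, and the number of collisions fluctuates. Fronts should therefore broaden diffusively. This mechanism was identified for stationary states by Gopalakrishnan, Huse, Khemani and Vasseur~\cite{ghkv}; see also Ref.~\cite{dbd}. With $\delta x\sim d^{1/2}$, Eq.~\eqref{heur} gives $d^{-3/2}$.

A proof has to control the whole density matrix of $A_1\cup A_2$ at all times. In particular, it must exclude slower decay from matrix elements that transfer particles between the intervals.

\section{The model}

Fix an integer $a\ge1$. Call a spin configuration \emph{allowed} if successive up spins are separated by at least $a$ down spins, and let $\Pi$ project on allowed configurations. We study
\begin{equation}
\label{ham}
H_a=\frac12\sum_x\Pi\,(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+)\,\Pi .
\end{equation}
On the allowed subspace this is a finite-range Hamiltonian. It is Bethe-ansatz integrable~\cite{gs93,ab99} and interacting: the scattering amplitude is $-e^{-ia(k-k')}$, so each collision displaces both particles by $a$ sites. For $a=1$ it is the $\Delta\to\infty$ limit of the XXZ chain in the sector without adjacent up spins, that is, a sector of the folded XXZ model~\cite{zf21,poz21}.

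The initial state has one up spin every $p+a$ sites, with $p\ge2$ coprime to $a$. For $a=1$ this covers all periods larger than two. The chain is infinite. We set
\begin{equation}
\nu=\frac1p,\qquad \mu=1+a\nu,\qquad k_s=\frac{\pi s}{p},\qquad b_s=2\sin k_s\qquad(s=0,\dots,p-1).
\end{equation}

\paragraph*{Tiles.}
We use the standard nonlocal map from hard rods to free fermions. Maps of this type, and related methods, have given thermal correlators~\cite{ap02} and the evolution of particular observables after quenches~\cite{pe16,poz21}.

Take an open chain of $(p+a)M$ sites with $M$ up spins and the last $a$ spins held down. We always send $M\to\infty$ first, at fixed $d$ and $t$. An allowed configuration splits uniquely into $pM$ tiles, which are either empty ($\downarrow$) or occupied ($\uparrow$ followed by $a$ down spins). A hop exchanges two adjacent tiles of different type. Hence $H_a$ becomes $\frac12\sum_y(c_y^\dagger c_{y+1}+\mathrm{h.c.})$ on the chain of tiles, and initially every $p$th tile is occupied. With $n_y=c_y^\dagger c_y$, tile $y$ starts at the site
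\begin{equation}
X_y=y+a\sum_{z<y}n_z .
\end{equation}
Thus $X_{y+m}-X_y=m+aN_{y,m}$, where $N_{y,m}$ counts the fermions in $[y,y+m)$. The interaction enters through these fluctuating positions.

\paragraph*{Local operators.}
Let $O_x$ act on the sites $[x,x+\ell)$ and change the number of up spins by $q$. A tile starts at a site exactly when the $a$ preceding spins are down. So $\Pi O_x\Pi$ does not affect tile boundaries at sites $\le x$ or $\ge x+\ell+a$.

Resolve a configuration by two such boundaries. On the left take the last one of the form $x-aw$ with integer $w\ge0$. Since all tile lengths are $1$ modulo $a$, the number $w$ is bounded. On the right take the first boundary $\ge x+\ell+a$. This writes $\Pi O_x\Pi$ as a finite linear combination of \emph{moves}. Each move replaces a given word of tiles starting at $x-aw$ by another word covering the same sites. The number of tiles in the word changes by $-aq$.

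For neutral operators ($q=0$) no other tile is relabelled, and
\begin{equation}
\label{local}
\Pi O_x\Pi=\sum_{w,y}\ind[X_y=x-aw]\;o^{(w)}_y,\qquad o\equiv\sum_wo^{(w)} .
\end{equation}
Each $o_y^{(w)}$ conserves the fermion number and acts on a bounded number of tiles starting at $y$. Summing over $x$ gives $\sum_x\Pi O_x\Pi=\sum_yo_y$, up to boundary terms.

\paragraph*{Stationary states.}
Let $\omega_\vartheta$ be the Gaussian state with $\omega_\vartheta(c_i^\dagger c_j)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\vartheta(k)e^{ik(j-i)}$. The corresponding generalized Gibbs ensemble of the spin chain has an $\ell$-site density matrix $\sigma[\vartheta]$ given by
\begin{equation}
\label{gge}
\Tr(\sigma[\vartheta]O)=\frac{\omega_\vartheta(o)}{1+a\,\omega_\vartheta(n_0)}
\end{equation}
for neutral $O$, and by zero for $q\ne0$. The denominator is the number of sites per tile. Define
\begin{equation}
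\sigma=\sigma[\vartheta\equiv\nu],\qquad
R(k)=2\pi\frac{\delta\sigma[\vartheta]}{\delta\vartheta(k)}\bigg|_{\vartheta\equiv\nu},\qquad
\mathcal R_s=\sum_{s'\in\{s,p-s\}}R(k_{s'})\otimes R(-k_{s'}).
\end{equation}
The last sum has one term if $2s=p$. In $\omega_\nu$ the tiles are independent, so $\sigma$ is diagonal and strictly positive on allowed configurations. With $\tau_i$ the diagonal entries of $\sigma\otimes\sigma$, let
\begin{equation}
\|Y\|_\sigma^2=\sum_{i,j}|Y_{ij}|^2\,\frac{\ln\tau_i-\ln\tau_j}{\tau_i-\tau_j},
\end{equation}
where the ratio means $1/\tau_i$ if $\tau_i=\tau_j$. Finally, put
\begin{equation}
\gamma_s=\frac{2\nu^2}{\pi}\sum_{s'=1}^{p-1}\int_0^{\pi/2}\!dk\,\min\Big(1,\frac{b_{s'}}{b_s}\cos k\Big),
\qquad
\xi_s=\frac{\mu b_st-d}{a\sqrt{\gamma_sd/\mu}} .
\end{equation}

\begin{theorem}
\label{thm}
Fix $\ell\ge1$ and coprime integers $a\ge1$, $p\ge2$. As $d\to\infty$, uniformly in $t\ge0$ and in the position of the intervals,
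\begin{equation}
\label{main}
I_{A_1:A_2}=d^{-3/2}\bigg[\sum_{s=1}^{\lfloor p/2\rfloor}\mathcal A_s\,\Phi(\xi_s)^2+o(1)\bigg],
\qquad
\mathcal A_s=\frac{\nu^4\mu^{5/2}}{4\pi^2a\sqrt{\gamma_s}}\,\|\mathcal R_s\|_\sigma^2>0 .
\end{equation}
In particular, $d^{3/2}I_{\max}(d)\to(\max_\xi\Phi)^2\max_s\mathcal A_s$.
\end{theorem}

There are thus $\lfloor p/2\rfloor$ peaks, each of width $\sqrt d$. The next two sections contain the proof. The constants $c,C>0$ may depend on $a,p,\ell$, but not on $d,t,M$.

\section{Free-fermion estimates}

The state of the tiles is a Slater determinant. Its projector $P_{yz}=\langle c_z^\dagger c_y\rangle$ is, in the infinite chain,
\begin{equation}
\label{P}
P_{yz}=\nu\sum_{s=0}^{p-1}e^{ik_s(y+z)}J_{z-y}(b_st).
\end{equation}
Indeed, this has the correct initial value, and it solves the equation of motion because $2J_r'=J_{r-1}-J_{r+1}$.

We need three consequences of the uniform asymptotics of Bessel functions~\cite{dlmf}. First, for $T\ge1$ and all integers $m$,
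\begin{equation}
\label{env}
|J_m(T)|\le C E_m(T),\qquad E_m(T)=T^{-1/4}\big(|T-|m||+T^{1/3}\big)^{-1/4}.
\end{equation}
Second, for fixed $\delta>0$ and $m\ge T+\delta\sqrt T$, $J_m(T)$ decays faster than any power of $T$. Third, uniformly for $\delta\sqrt T\le T-m\le\sqrt T/\delta$,
\begin{equation}
\label{debye}
J_m(T)=\sqrt{\frac2\pi}\,\frac{\cos\varphi_m+o(1)}{(T^2-m^2)^{1/4}},\qquad
\varphi_m=\sqrt{T^2-m^2}-m\arccos\frac mT-\frac\pi4 .
\end{equation}

We also use that, for fixed $j$, bounded Lipschitz $f$, and $T\to\infty$,
\begin{equation}
\label{weak}
\sum_rf(r/T)J_{r-j}(T)J_r(T)\longrightarrow\int_{-\pi}^{\pi}\frac{dk}{2\pi}f(\cos k)\cos jk .
\end{equation}
For $f(x)=e^{i\lambda x}$, Parseval's identity turns the sum into $\int\frac{dk}{2\pi}e^{-ijk+iT[\sin(k+\lambda/T)-\sin k]}$, which has this limit. The general case follows by tightness, since $\sum_rJ_r^2=1$ and $\sum_rr^2J_r^2=T^2/2$.

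The first lemma says that a long block shares an extensive number of pairs with its surroundings.

\begin{lemma}
\label{count}
Let $t\ge c_0d$ and $c_1d\le m\le2d$, with $c_0,c_1>0$ fixed and $d$ large. Put $\Lambda=[y,y+m)$.

(i) The sums $\sum_{u\in\Lambda,\,z<y}|P_{uz}|^2$ and $\sum_{u\in\Lambda,\,z\ge y+m}|P_{uz}|^2$ are both at least $cd$. Their total is the variance $V_{y,m}$ of $N_{y,m}$, and
\begin{equation}
\label{var}
V_{y,m}=\nu^2\sum_{s=1}^{p-1}\sum_r\min(|r|,m)\,J_r(b_st)^2+O(1).
\end{equation}
If $b_st/m\to1$, then $V_{y,m}/m\to\gamma_s$.

(ii) For a fixed integer $j\ne0$ and all real $\theta$,
\begin{equation}
\label{shift}
\sum_{u\in\Lambda,\,z\ge y+m}|e^{i\theta}P_{u+j,z}-P_{uz}|^2\ge cd .
\end{equation}
\end{lemma}

\begin{proof}
At fixed $r=z-u$, the index $u$ takes $\min(|r|,m)$ consecutive values. Insert Eq.~\eqref{P}. Terms with $s\ne s'$ contain $e^{2i(k_s-k_{s'})u}$, whose partial sums are bounded. By the Cauchy--Schwarz inequality they contribute $O(1)$ in total. Since $P^2=P$, the two sums in (i) add up to the variance. This gives Eq.~\eqref{var}, with each sum contributing one half up to $O(1)$. The limit $\gamma_s$ follows from Eq.~\eqref{weak}.

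For the lower bounds keep only $s=1$, and set $T=b_1t$. For $r>0$ we have $\min(r,m)\ge\min(T,m)f(r/T)$, where $f(x)=\min(\max(x,0),1)$. Equation~\eqref{weak} with $j=0$ then proves (i). For (ii), with $\psi=\theta+k_1j$,
\[
\sum_rf(r/T)\,|e^{i\psi}J_{r-j}(T)-J_r(T)|^2\longrightarrow
2\int_{-\pi}^{\pi}\frac{dk}{2\pi}f(\cos k)\,(1-\cos\psi\cos jk)
\]
uniformly in $\psi$. The limit is at least $2\int\frac{dk}{2\pi}f(\cos k)(1-|\cos jk|)>0$.
\end{proof}

The second lemma converts such estimates into exponential decay. Let $\Gamma(U)$ be the second quantization of a one-body unitary $U$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm.

\begin{lemma}
\label{overlap}
Let $B$ be a number-conserving operator on $n_0$ fermionic modes. In any Slater determinant with projector $P$,
\begin{equation}
|\langle B\,\Gamma(U)\rangle|\le C_{n_0}\|B\|\exp\big(-\tfrac14\|UPU^\dagger-P\|_2^2\big).
\end{equation}
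\end{lemma}

\begin{proof}
Let $\beta_i$ be the principal angles between two projectors $P,P'$ of equal rank. The modulus of the overlap of their Slater determinants is
\[
\prod_i\cos\beta_i\le e^{-\frac12\sum_i\sin^2\beta_i}=e^{-\frac14\|P'-P\|_2^2}.
\]
The exterior powers of $\mathbb C^{n_0}$ are inequivalent irreducible representations of $U(n_0)$. Hence the number-conserving operators on $n_0$ modes have a basis of the form $\Gamma(W)$, with $W\in U(n_0)$. Expand $B$ in a fixed such basis. Replacing $U$ by $WU$ changes only $n_0$ rows and columns of $UPU^\dagger-P$, so it lowers the squared norm by at most $2n_0$.
\end{proof}

\section{Interacting integrable scramblers}

We now prove Theorem~\ref{thm} by computing $\delta\rho=\rho_{A_1\cup A_2}-\rho_{A_1}\otimes\rho_{A_2}$ up to $o(d^{-3/4})$.

For $t\le c_0d$ with $c_0$ small, the Lieb--Robinson bound for product states~\cite{bhv} gives $\|\delta\rho\|\le Ce^{-cd}$. By the Fannes inequality the mutual information is then exponentially small. All $\xi_s$ tend to $-\infty$, so Eq.~\eqref{main} holds. From now on $t\ge c_0d$.

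\paragraph*{Step 1: exact representation.}
Put $D=d+\ell$. The correlator $F(x)=\langle O_xO'_{x+D}\rangle$ vanishes unless $O$ and $O'$ have opposite charges $q,-q$. It has period $p+a=p\mu$. Its Fourier components are
\[
\hat F(\kappa)=\lim_{M\to\infty}\frac1{p\mu M}\sum_xe^{i\kappa x}\langle O_xO'_{x+D}\rangle,\qquad\kappa\in\frac{2\pi}{p+a}\mathbb Z .
\]
Expand both operators in moves, with offsets $w,w'$. Let $\mathcal M_{y,m}$ perform the two replacements on the words that start at tiles $y$ and $y+m$. This pair of moves contributes to the sum over $x$ the operator
\begin{equation}
\label{exact}
\sum_{y,m}\mathcal M_{y,m}\;e^{i\kappa(X_y+aw)}\;\ind[N_{y,m}=h_m+w-w'],\qquad h_m=\frac{D-m}{a},
\end{equation}
up to boundary terms that drop out as $M\to\infty$. Only $m\equiv D\pmod a$ with $D/(a+1)-C\le m\le D+C$ occur.

\paragraph*{Step 2: exponentially small terms.}
The operator $\mathcal M_{y,m}$ shifts the tiles between the two words by $-aq$ and leaves the outer tiles in place. On the range of the indicator it equals $\pm B\,\Gamma(\varpi)$. Here $\varpi$ is a permutation of tiles that implements the shift, and $B$ is a number-conserving fermionic monomial on the modes of the two words. The sign depends only on the words and on $N_{y,m}$, so it is constant there.

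Write the indicator as a Fourier integral over $\theta$. Each term of Eq.~\eqref{exact} becomes an average, with phases, of $\langle B\Gamma(U)\rangle$, where
\[
U=\varpi\cdot\mathrm{diag}(e^{i\kappa a},e^{i\theta},1).
\]
The three entries refer to the tiles left of $\Lambda=[y,y+m)$, inside it, and right of it.

Suppose $q\neq0$. For $u\in\Lambda$ and $z\ge y+m$ we have $(UPU^\dagger)_{uz}=e^{i\theta}P_{u+aq,z}$, except in a bounded number of rows and columns. Lemma~\ref{count}(ii) gives $\|UPU^\dagger-P\|_2^2\ge cd$.

Suppose instead $q=0$, so that $\varpi=1$, and $\kappa\notin2\pi\mathbb Z$. Then $e^{i\kappa a}\ne1$, because $a$ and $p+a$ are coprime. One of $|e^{i\theta}-e^{i\kappa a}|$ and $|e^{i\theta}-1|$ is at least $|e^{i\kappa a}-1|/2$. Lemma~\ref{count}(i) gives the same lower bound.

These bounds carry over to large finite $M$ and to $y$ away from the ends, because finite partial sums converge to those of the infinite chain. By Lemma~\ref{overlap}, both kinds of terms are $O(e^{-cd})$, also after summing over $m$. Only $q=0$, $\kappa=0$ remains.

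The same argument for a single neutral operator gives $\langle O_x\rangle=(p\mu)^{-1}\sum_{y=0}^{p-1}\langle o_y\rangle+O(e^{-cd})$. By Eqs.~\eqref{P} and~\eqref{env}, $P_{yz}=\nu\delta_{yz}+O(d^{-1/2})$ at bounded $|y-z|$. Therefore
\begin{equation}
\label{onept}
\rho_{A_i}=\sigma+O(d^{-1/2}).
\end{equation}

\paragraph*{Step 3: Wick expansion with a counting field.}
Since $\delta\rho$ has vanishing partial traces, we may take $\Tr\sigma O=\Tr\sigma O'=0$. Equivalently, $\omega_\nu(o)=\omega_\nu(o')=0$. Then $\Tr[\delta\rho\,O\otimes O']=F+O(1/d)$, and
\begin{equation}
\label{fourier}
F=\frac1{p\mu}\sum_{y=0}^{p-1}\sum_{m\equiv D}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-i\theta h_m}
\big\langle o_y(\theta)\,o'_{y+m}(-\theta)\,e^{i\theta N_{y,m}}\big\rangle+O(e^{-cd}),
\end{equation}
where $o(\theta)=\sum_we^{-iw\theta}o^{(w)}=o+O(\theta)$.

The characteristic function is $\chi(\theta)=\langle e^{i\theta N_{y,m}}\rangle=\det[1+(e^{i\theta}-1)P_\Lambda]$, with $P_\Lambda$ the restriction of $P$ to $\Lambda$. So $N_{y,m}$ is distributed as a sum of $m$ independent Bernoulli variables. Its mean is $\nu m+O(1)$, and
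\[
h_m-\nu m=-\frac\mu a\,(m-m_*),\qquad m_*=D/\mu .
\]
Each neutral term of Eq.~\eqref{exact} is bounded by the probability of its indicator. Hoeffding's inequality therefore restricts $m$ to the window $|m-m_*|\le\sqrt d\ln d$, with an error smaller than any power of $d$.

By Lemmas~\ref{count} and~\ref{overlap}, both $\chi$ and the integrand of Eq.~\eqref{fourier} are $O(e^{-cd\theta^2})$. We may thus take $|\theta|\le1/2$. Write $e^{i\theta N_{y,m}}=\Gamma(U)$. Wick's theorem for two non-orthogonal Slater determinants~\cite{bb69} states that $\langle\,\cdot\;\Gamma(U)\rangle/\chi$ obeys the usual contraction rule, with $P$ replaced by
\[
P^\theta=UP(PUP)^{-1}P=P+(1-P)(U-1)P(PUP)^{-1}P .
\]
The inverse is taken on the range of $P$. Since $\|U-1\|\le|\theta|$, we have $\|P^\theta-P\|\le2|\theta|$, uniformly in $M$.

Put $\epsilon=|\theta|+d^{-1/2}$ and $\eta_m=\sum_{s\ge1}E_m(b_st)=O(d^{-1/3})$. A contraction within $o$ or within $o'$ equals its value in $\omega_\nu$ up to $O(\epsilon)$. A contraction between them is an element of $P$, of size $O(\eta_m)$, up to $O(\epsilon)$. Number conservation makes the number of these cross contractions even.
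\begin{itemize}
\item The terms without cross contractions factorize. Each factor is $O(\epsilon)$, because $\omega_\nu(o)=\omega_\nu(o')=0$.
\item The terms with four or more are $O(\eta_m^4+\epsilon^4)=O(\epsilon^2)$.
\item The terms with exactly two sum to $K_{y,m}+O(\epsilon\eta_m+\epsilon^2)$.
\end{itemize}
Here
\begin{equation}
K_{y,m}=-\sum_{i,j,i',j'}\alpha_{ij}\,\alpha'_{i'j'}\,P_{y+j,\,y+m+i'}\,P_{y+m+j',\,y+i}.
\end{equation}
The coefficient $\alpha_{ij}$ is the derivative of the Gaussian expectation of $o_0$ with respect to $\langle c_i^\dagger c_j\rangle$, taken at $\omega_\nu$, and $\alpha'$ is defined likewise for $o'_0$. Since $\omega_\nu(o)=0$, differentiating Eq.~\eqref{gge} gives
\begin{equation}
\label{alpha}
\sum_{i,j}\alpha_{ij}e^{ik(j-i)}=\mu\Tr[R(k)O].
\end{equation}

We have $\int|\chi|\epsilon\,d\theta=O(d^{-1})$ and $\int|\chi|\epsilon^2d\theta=O(d^{-3/2})$. Over the window, $\sum_m\eta_m=O(d^{1/8}\ln d)$. Hence
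\begin{equation}
\label{conv}
F=\frac1{p\mu}\sum_{y=0}^{p-1}\sum_{m\equiv D}\mathrm{Prob}(N_{y,m}=h_m)\,K_{y,m}+O(d^{-7/8}\ln d).
\end{equation}
The interacting correlator is a free one averaged over a random distance.

\paragraph*{Step 4: the front.}
The Bernoulli representation gives $\ln\chi=i\theta\langle N_{y,m}\rangle-V_{y,m}\theta^2/2+O(d|\theta|^3)$ for small $\theta$. Together with the Gaussian bound on $\chi$, Fourier inversion shows that the probability in Eq.~\eqref{conv} equals its Gaussian approximation up to $O(1/d)$.

Let $V=V_{0,\lfloor m_*\rfloor}$, which lies between $cd$ and $Cd$. By Eq.~\eqref{var}, $V_{y,m}=V+O(\sqrt d\ln d)$ in the window. Thus
\[
\mathrm{Prob}(N_{y,m}=h_m)=\frac a\mu\,g(m)+O\Big(\frac{\ln d}{d}\Big),
\]
where $g$ is the normal density with mean $m_*$ and standard deviation $\Sigma=a\sqrt V/\mu$. The error is harmless, since $\sum_m\eta_m^2=O(1)$ over the window.

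Now insert Eq.~\eqref{P} in $K_{y,m}$. The sum over $y$ removes the terms with $s\ne s'$, and
\begin{equation}
\label{smear}
F=-\frac{a\nu^2}{\mu^2}\sum_{s=1}^{p-1}\sum_{i,j,i',j'}\alpha_{ij}\alpha'_{i'j'}\,e^{ik_s(j-i-j'+i')}
\sum_{m\equiv D}g(m)\,J_{m+i'-j}(b_st)\,J_{m+j'-i}(b_st)+O(d^{-7/8}\ln d).
\end{equation}

For uniformity in time, it suffices to treat sequences $t=t(d)$ along which each $\xi_s$ converges in $[-\infty,\infty]$. If $|\xi_s|\to\infty$, the bound~\eqref{env} makes the terms $s$ and $p-s$ in Eq.~\eqref{smear} $o(d^{-3/4})$. Since $b_1<\dots<b_{\lfloor p/2\rfloor}$, at most one $\xi_s$ with $s\le p/2$ stays finite.

For that $s$, put $T=b_st$. Then $T/m_*\to1$, and Lemma~\ref{count} gives $V/m_*\to\gamma_s$. Consequently
\begin{equation}
\label{scales}
\frac{T-m_*}{\Sigma}=\xi_s+o(1),\qquad T\Sigma=a\sqrt{\gamma_s}\,\mu^{-5/2}d^{3/2}\,[1+o(1)].
\end{equation}
Fix a small $\delta>0$. By Eq.~\eqref{env}, the regions $|T-m|<\delta\sqrt T$ and $T-m>\sqrt T/\delta$ contribute $O(\delta^{1/2}d^{-3/4})$. The region $m\ge T+\delta\sqrt T$ is negligible.

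In the remaining region we use Eq.~\eqref{debye}. There $|\partial_m\varphi_m|=\arccos(m/T)$ is monotone and of order $d^{-1/4}$. Bounded shifts of $m$ therefore change the phase by $o(1)$. Summation by parts against the weight, which varies on the scale $\sqrt d$, replaces $\cos^2\varphi_m$ by $1/2$. Letting $d\to\infty$ and then $\delta\to0$, we find for bounded $j_1,j_2$
\[
a\sum_{m\equiv D}g(m)J_{m+j_1}(T)J_{m+j_2}(T)
=\int_{-\infty}^{T}\frac{g(m)\,dm}{\pi\sqrt{2T(T-m)}}+o(d^{-3/4})
=\frac{\Phi(\xi_s)}{\pi\sqrt{2T\Sigma}}+o(d^{-3/4}).
\]
Combining this with Eq.~\eqref{alpha} and Step 2 gives the full connected density matrix,
\begin{equation}
\label{drho}
\delta\rho=-\frac{\nu^2\,\Phi(\xi_s)}{\pi\sqrt{2T\Sigma}}\;\mathcal R_s+o(d^{-3/4}).
\end{equation}
If no $\xi_s$ stays finite, then $\delta\rho=o(d^{-3/4})$.

\paragraph*{Step 5: the mutual information.}
$I_{A_1:A_2}$ is the relative entropy of $\rho_{A_1\cup A_2}$ with respect to $\rho_{A_1}\otimes\rho_{A_2}$. Both are supported on allowed configurations. There the second state converges, by Eq.~\eqref{onept}, to the strictly positive matrix $\sigma\otimes\sigma$. Since $\Tr\delta\rho=0$, Taylor expansion gives
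\[
I_{A_1:A_2}=\tfrac12\|\delta\rho\|_\sigma^2\,[1+o(1)].
\]
Equations~\eqref{scales} and~\eqref{drho} now yield Eq.~\eqref{main}. For the projector $n$ on one up spin, Eq.~\eqref{gge} gives $\Tr[R(k)n]=\mu^{-2}$ for every $k$. Hence $\mathcal R_s\ne0$ and $\mathcal A_s>0$. This proves Theorem~\ref{thm}. \qed

\paragraph*{The period-three quench.}
For $a=1$ and $p=2$ we have $\mu=3/2$, $b_1=2$ and $\gamma_1=1/(2\pi)$.

For $\ell=1$, $\sigma=\mathrm{diag}(2/3,1/3)$ and $R=\frac49\,\mathrm{diag}(-1,1)$. Thus $\|\mathcal R_1\|_\sigma=8/9$.

For $\ell=2$, the three allowed configurations all have weight $1/3$. The matrix $R(k)$ has diagonal $\frac49(-2,1,1)$, and elements $\frac23e^{\pm ik}$ between $\uparrow\downarrow$ and $\downarrow\uparrow$. Thus $\|\mathcal R_1\|_\sigma=56/9$.

This gives Eq.~\eqref{head}, with $c_\ell=\frac{81}{64}\|\mathcal R_1\|_\sigma^2$ in general. The width of the peak is set by $V\simeq m_*/(2\pi)$, whereas the stationary ensemble has variance $m_*/4$. So it differs from the width that equilibrium fluctuations would give.

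\section{Other integrable and non-integrable scramblers}

\paragraph*{Comparison with the free chain.}
Theorem~\ref{thm} also holds for the fermionic mutual information, defined by a Jordan--Wigner transformation of the original spins. The string between the intervals only affects terms with $q\ne0$. It is a constant sign on the range of the indicator in Eq.~\eqref{exact}, so Step 2 is unchanged.

In the XX chain ($a=0$), after the N\'eel quench, the two definitions differ. The fermionic exponent is $2/3$~\cite{ac19}. For spins, operators with odd $q$ carry a string $(-1)^N$, and their correlators are exponentially small by Lemmas~\ref{count} and~\ref{overlap}. All other connected correlators contain at least two cross contractions and are $O(d^{-2/3})$. The density correlator $-J_D(2t)^2/4$ attains this order at $2t=D$. By Step 5, the spin exponent is $4/3$. With either definition, the interaction changes the exponent to $3/2$.

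\paragraph*{Large finite anisotropy.}
Up to a uniform field, the XXZ Hamiltonian is the XX Hamiltonian plus $\Delta$ times the number of adjacent pairs of up spins. In the interaction picture with respect to this term it becomes $H^{(0)}+e^{i\Delta t}H^{(+)}+e^{-i\Delta t}H^{(-)}$. Each piece is a sum of bounded four-site terms, and $H^{(0)}$ restricts to $H_1$ on the allowed subspace.

Compare the two evolutions by Duhamel's formula, and integrate the oscillating factors by parts once. This gains a factor $1/\Delta$. It leaves single and double commutators of extensive operators with an evolved observable of $A_1\cup A_2$. By the Lieb--Robinson bound these are $O(1+t)$ and $O((1+t)^2)$. The two reduced density matrices therefore differ by at most $C(1+t)^3/|\Delta|$. By the Fannes inequality, Eq.~\eqref{main} with $a=1$ holds for the XXZ chain itself when $t=O(d)$ and $|\Delta|\ge d^5$.

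\paragraph*{Non-integrable chains.}
The non-integrable data of Ref.~\cite{ac19} were compatible with an exponential decay. For the maximum over all times, conservation laws can exclude this. The argument uses the sum rule behind the long-time tails of Lux, M\"uller, Mitra and Rosch~\cite{lux}.

\begin{proposition}
\label{prop}
Consider a translation-invariant finite-range Hamiltonian and a periodic product initial state. Let $Q=\sum_xQ_x$ be conserved, with a Hermitian density $Q_x$ supported on $[x,x+\ell)$. Let $G(r,t)$ be the connected correlator of $Q_x$ and $Q_{x+r}$, averaged over the unit cell. Suppose that $G(r,t)\to G_\infty(r)$ for every $r$ along some sequence of times, and that $\sum_rG_\infty(r)\ne\sum_rG(r,0)$. Then
\begin{equation}
\sum_d\sqrt{I_{\max}(d)}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
On a ring, $\sum_rG(r,t)$ is the variance of $Q$ per site, which is conserved. At fixed $t$ the Lieb--Robinson bound controls the tails of this sum, so the same holds in the infinite chain. Pinsker's inequality gives $|G(\pm(d+\ell),t)|\le\|Q_0\|^2\sqrt{2I_{\max}(d)}$ for all $t$. If the right-hand side were summable, dominated convergence would give $\sum_rG_\infty(r)=\sum_rG(r,0)$, a contradiction.
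\end{proof}

The N\'eel state has no fluctuations of the total $S^z$. Suppose that the next-nearest-neighbor chain of Ref.~\cite{ac19} relaxes to a state with nonzero spin susceptibility, as thermalization predicts. Then $I_{\max}(d)$ is not $O(d^{-\alpha})$ for any $\alpha>2$. Diffusive hydrodynamics suggests a maximum of order $d^{-2}$ at $t\sim d^2$, which we have not proved. Proposition~\ref{prop} is compatible with exponential suppression at times $t=O(d)$.

\section{Conclusions}

We computed the mutual information of two distant intervals after a quench in a family of interacting integrable chains. Its peaks have height $\propto d^{-3/2}$, width $\propto d^{1/2}$, and shape $\Phi^2$. The rod length, the density and the interval length change only the number of peaks and their scale factors. In this family the scrambling exponent can therefore be calculated, and it does distinguish interacting from free dynamics.

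Our theorem concerns bulk intervals and models with a constant scattering displacement. It does not determine the exponents in the simulations of Ref.~\cite{ac19}, which used the N\'eel state at finite $\Delta$ and intervals at the ends of an open chain. The heuristic argument behind Eq.~\eqref{heur} needs only a quadratic maximum of the velocity, a nonzero pair correlation at that maximum, and diffusive broadening. We therefore conjecture that $3/2$ is the generic exponent of ballistic peaks in the bulk of interacting integrable chains. Proving this at fixed finite $\Delta$ remains open, as does the crossover to the quasiparticle regime when $\ell$ grows with $d$.

\end{document}
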